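# Completeness of the generalized Darboux transformation for the Helmholtz equation: the rate of approximation and regular rational wave numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generalized Darboux (Moutard) transformation of the two-dimensional Helmholtz equation, started from any smooth real background, approximates every real "wave number" on a disc. If the wave number belongs to $H^s$, with $s\ge2$ an integer, then at most $2n$ transformations built from $2n+1$ fixed solutions give a nonsingular wave number with $L^2$-error $o(n^{-s})$. The exponent is optimal for this family. We also show that the dressings of zero which are rational, regular on the whole plane and $O(|x|^{-3})$ at infinity are dense in $C^\infty(\mathbb R^2)$. The proofs combine the superposition formula with solutions of $\bar\partial$-problems.

## 1. INTRODUCTION

The Moutard transformation takes a solvable equation

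$$\Delta\psi=V\psi,\qquad x=(x_1,x_2)\in\mathbb R^2, \tag{1}$$

to another solvable equation of the same form [2]. Gutshabash [1] applied it to the Helmholtz equation with a variable wave number (potential) $V$, and worked out the first steps of the dressing for zero, constant, Coulomb and oscillator backgrounds. The higher iterates are given by Pfaffians [3]; see [4] for a recent extension. The resulting potentials are usually singular. Taimanov and Tsarev [5] found that two steps can produce smooth, fast decaying rational potentials, and further families appear in [6].

It is natural to ask which wave numbers this method can reach. The strongest answer we know is due to Ganzha [7]; see also [8]. For the equation $\psi_{x_1x_2}=V\psi$, finitely many transformations can reproduce any finite set of Taylor coefficients at one point. This does not give approximation on a fixed domain, and it does not exclude singularities near the point. Krichever's approximation of periodic potentials by potentials that are finite-gap at one energy [9] is global, but concerns a different class. Here we prove completeness of the Moutard transformation in norm, for large potentials, and with a rate.

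Put $\nabla^\perp=(\partial_2,-\partial_1)$. For two solutions of (1), define $\Omega(\psi,\varphi)$ by

$$\nabla\Omega(\psi,\varphi)=\psi\nabla^\perp\varphi-\varphi\nabla^\perp\psi,\qquad \Omega(\psi,\varphi)(0)=0. \tag{2}$$

Equation (1) is the compatibility condition for (2). Let $\omega=(\omega_1,\dots,\omega_N)^T$ be solutions for a potential $U$; we call them *seeds*. Let $\Omega$ be the matrix with entries $\Omega(\omega_a,\omega_b)$. For a constant skew-symmetric matrix $A$, the dressed potential is

$$U_A=U-\Delta\ln\det(I-A\Omega). \tag{3}$$

It results from $\operatorname{rank}A$ Moutard transformations (Section 2). We call $A$ *regular* on a set if the determinant has no zeros there.

Let $D$ be a disc centred at the origin, and let $V_0\in C^\infty(\bar D)$ be real. Extend $V_0$ to a real function in $C_c^\infty(B)$, where $B$ is a larger concentric disc on which $0$ is not a Dirichlet eigenvalue of $-\Delta+V_0$. This is possible because the eigenvalues strictly decrease with the radius.

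Let $\mathcal H_n$ be the $(2n+1)$-dimensional space of real solutions for $V_0$ whose values on $\partial B$ are trigonometric polynomials of degree at most $n$. If $V_0$ is radial, we extend it radially. Then for $V_0=0$ the space $\mathcal H_n$ consists of harmonic polynomials. For $V_0=-k^2$ it is spanned on $D$ by $J_m(kr)\cos m\theta$ and $J_m(kr)\sin m\theta$, $m\le n$.

Take a basis of $\mathcal H_n$ as seeds and set

$$\mathcal M_n=\{(V_0)_A:\ A\text{ real, skew-symmetric and regular on }\bar D\}.$$

Each member of $\mathcal M_n$ is obtained by at most $2n$ transformations, and the family has $n(2n+1)$ parameters. Throughout, $s\ge2$ is an integer.

**Theorem 1.** *For every real $V\in H^s(D)$ there are $V_n\in\mathcal M_n$ such that*

$$\|V-V_n\|_{H^t(D)}=o(n^{t-s}),\qquad 0\le t\le s.$$

For $V\in C^\infty(\bar D)$, a diagonal choice gives convergence faster than any power of $n$, with all derivatives.

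**Theorem 2.** *For all $V$ in a residual subset of the real space $H^s(D)$, and all $\gamma>s/2$,*

$$\limsup_{n\to\infty}\ n^s(\ln n)^\gamma\operatorname{dist}_{L^2(D)}(V,\mathcal M_n)=\infty.$$

**Theorem 3.** *Every real $V\in C^\infty(\mathbb R^2)$ is a limit, locally uniformly with all derivatives, of potentials $-\Delta\ln P_j$ with the following properties. Each $P_j$ is a polynomial that is positive on the whole plane. Each potential is $O(|x|^{-3})$ and is obtained from zero by finitely many Moutard transformations.*

Section 2 collects the algebra of the dressing. In Section 3 we use $\bar\partial$-problems to show that infinitesimal dressings span a dense subspace. Theorems 1 and 2 are proved in Section 4, and Theorem 3 in Section 5.

## 2. The iterated Darboux transformation

After scaling, $B$ is the unit disc. We write $\|\cdot\|_t$ for the norm of $H^t(B)$ and recall that $H^s(B)$ is an algebra. For $U\in H^s(B)$, let $\mathcal H(U)\subset H^{s+2}(B)$ be the space of solutions. We use the notation

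$$z=x_1+ix_2,\qquad \partial=\partial_z,\qquad\bar\partial=\partial_{\bar z},\qquad \{u,v\}=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v .$$

The formulas of this section are a form of the known superposition formula [2, 3]. We derive them in the normalization that we need.

**a).** Let $A$ be regular on $\bar B$, and put

$$M=(I-A\Omega)^{-1}A,\qquad J=\partial_1\omega^TM\partial_2\omega,\qquad b=\omega^TM\nabla\omega.$$

The matrix $M$ is skew-symmetric, so $\omega^TM\omega=0$. Also $\nabla M=M(\nabla\Omega)M$. With $b^\perp=(b_2,-b_1)$, it follows that

$$\nabla\ln\det(I-A\Omega)=2b^\perp,\qquad \operatorname{div}b^\perp=2J-b\cdot b.$$

Therefore

$$U_A=U-4J+2\,b\cdot b. \tag{4}$$

For $\psi\in\mathcal H(U)$, let $Y_\psi$ be the column $\Omega(\omega,\psi)$, and define

$$T_A\psi=\psi+\omega^TMY_\psi,\qquad q=\nabla\psi+\nabla\omega^TMY_\psi .$$

Differentiation gives

$$\nabla(MY_\psi)=M\omega\,q^\perp-(T_A\psi)M\nabla^\perp\omega,\qquad \nabla T_A\psi=q-(T_A\psi)\,b^\perp. \tag{5}$$

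Hence $\operatorname{div}q=(U-2J)T_A\psi+b^\perp\cdot q$. Taking the divergence of the second formula in (5), we obtain $\Delta T_A\psi=U_A\,T_A\psi$. The same formulas show that

$$\Omega(T_A\psi,T_A\varphi)=\Omega(\psi,\varphi)-Y_\psi^TMY_\varphi ,$$

since both sides have the same gradient and vanish at the origin.

**b).** In particular, the dressed seeds form the row $\omega^T(I-A\Omega)^{-1}$, and their matrix of primitives is $\Omega_A=\Omega(I-A\Omega)^{-1}$. Thus

$$I-A_2\Omega_{A_1}=\bigl(I-(A_1+A_2)\Omega\bigr)(I-A_1\Omega)^{-1}.$$

Any solution can be added to the seeds by bordering the matrices with zeros. We obtain the composition law

$$(U_{A_1})_{A_2}=U_{A_1+A_2},\qquad T_{A_2}T_{A_1}=T_{A_1+A_2}, \tag{6}$$

where the second dressing uses the seeds $T_{A_1}\omega$. Taking $A_2=-A_1$ shows that $T_A:\mathcal H(U)\to\mathcal H(U_A)$ is an isomorphism. So the dressing gives all solutions of the new equation. These statements also hold with $D$ in place of $B$.

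**c).** The dressing depends only on the tensor $\sum A_{ab}\,\omega_a\otimes\omega_b$, which we also denote by $A$. Write $u\wedge v=u\otimes v-v\otimes u$. For $A=u\wedge v$ we have

$$\det(I-A\Omega)=\tau^2,\qquad \tau=1+\Omega(u,v).$$

This is the double Moutard transformation. Its first step is $U\to U-2\Delta\ln u$, and its second step uses the solution $\tau/u$ of the new equation. A real skew tensor of rank $2m$ is a sum of $m$ terms $u\wedge v$. By (6), it therefore gives a chain of $2m$ Moutard transformations. As usual, the intermediate potentials may be singular.

We shall also use skew matrices of primitives $\Theta=\Omega+\Theta(0)$ that do not vanish at the origin. Suppose $I-A\Theta$ is invertible on $\bar B$. Then $A'=(I-A\Theta(0))^{-1}A$ is skew-symmetric and regular, and

$$(I-A'\Omega)^{-1}A'=(I-A\Theta)^{-1}A. \tag{7}$$

Thus (4), with $M=(I-A\Theta)^{-1}A$, gives the dressing $U_{A'}$. Complex seeds are allowed. If $U$ is real and $A$ and $\Theta$ are compatible with complex conjugation of the seeds, then $A'$ is a real tensor.

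## 3. The $\bar\partial$-problem and infinitesimal dressing

By (4), the first-order effect of $A=\varepsilon\,u\wedge v$ on the potential is $-4\varepsilon\{u,v\}$. We now study these Jacobians. Potentials are real. Fix a real extension operator $E$ from $B$, bounded in the Sobolev norms of order at most $s+2$, whose values are supported in $|x|<2$.

**a).** We construct exponentially growing solutions by Hähner's shifted-lattice method [10]. For $\xi\in\mathbb Z^2$ put $k=(\xi_2+i\xi_1)/2$, so that $kz-\bar k\bar z=i\xi\cdot x$. The function $\psi_\xi=e^{kz}(1+r_\xi)$ is a solution for $U$ if

$$4\bar\partial(\partial+k)r_\xi=U(1+r_\xi).$$

On $(-\pi,\pi)^2$ use the basis $e^{i\eta\cdot x}$, $\eta\in\mathbb Z^2+(\frac12,\frac12)$. The symbols of $2\bar\partial$ and $2(\partial+k)$ have moduli $|\eta|$ and $|\eta+\xi|$. Both are at least $1/2$, and their product is at least $|\xi|/4$. Hence the inverse $G_\xi$ of $4\bar\partial(\partial+k)$ satisfies

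$$\begin{aligned}
\|G_\xi EF\|_s&\le C|\xi|^{-1}\|F\|_s, &\|G_\xi EF\|_{s+2}&\le C|\xi|\,\|F\|_s,\\
\|(\partial+k)G_\xi EF\|_{s+1}&\le C\|F\|_s, &\|\bar\partial G_\xi EF\|_s&\le C\|F\|_s .
\end{aligned}$$

For $U$ in a bounded subset of $H^s(B)$ and $|\xi|\ge K_0$, with $K_0$ large, the equation $r=G_\xi E(U(1+r))$ is a contraction in $H^s(B)$. Its solution gives

$$\partial\psi_\xi=ke^{kz}(1+\alpha_\xi),\qquad \bar\partial\psi_\xi=ke^{kz}\beta_\xi,\qquad \|r_\xi\|_s+\|\alpha_\xi\|_{s+1}+\|\beta_\xi\|_s\le \frac C{|\xi|}. \tag{8}$$

When $U$ is replaced by $U'$, these three functions change by $O(\|U-U'\|_s/|\xi|)$ in the same norms. The same contraction solves the inhomogeneous equation. So $\Delta-U:H^{s+2}(B)\to H^s(B)$ has a bounded right inverse, which we may take to be real.

Put $u_\xi=\psi_\xi/|\xi|$ and $v_\xi=\overline{u_{-\xi}}$. The identity $\{u,v\}=2i(\bar\partial u\,\partial v-\partial u\,\bar\partial v)$ yields

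$$-2i\{u_\xi,v_\xi\}=e^{i\xi\cdot x}(1+\rho_\xi+\rho'_\xi),\qquad \|\rho_\xi\|_{s+1}\le\frac C{|\xi|},\quad\|\rho'_\xi\|_s\le \frac C{|\xi|^2}. \tag{9}$$

Here $1+\rho_\xi=(1+\alpha_\xi)(1+\bar\alpha_{-\xi})$ and $\rho_\xi'=-\beta_\xi\bar\beta_{-\xi}$.

**b).** We need two estimates. For sequences, write $|f|_t^2=\sum\langle\xi\rangle^{2t}|f_\xi|^2$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Note that $\sum|f_\xi|\le C|f|_s$.

**Lemma 1.** *On the torus $(\mathbb R/2\pi\mathbb Z)^2$,*

$$\Bigl\|\sum f_\xi e^{i\xi\cdot x}a_\xi\Bigr\|_{H^t}\le C|f|_t\sup_\xi\|a_\xi\|_{H^s},\qquad 0\le t\le s.$$

*This also holds for $t=-1$ if $H^s$ is replaced by $H^3$. Moreover, if all $\|a_{\xi_1\dots\xi_j}\|_{H^s}\le1$, then the sum*

$$\Sigma=\sum f^1_{\xi_1}\cdots f^j_{\xi_j}\,e^{i(\xi_1+\dots+\xi_j)\cdot x}a_{\xi_1\dots\xi_j}$$

*over $j$ lattice vectors satisfies, for $t=0,s$ and any $l$,*

$$\|\Sigma\|_{H^t}\le C^j|f^l|_t\prod_{i\ne l}|f^i|_s .$$

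*Proof.* The Cauchy–Schwarz inequality with the summable weight $\langle\zeta-\xi\rangle^{-4}$ gives

$$\sum_\zeta\Bigl(\sum_\xi|f_\xi|\,|\hat a_\xi(\zeta-\xi)|\Bigr)^2\le C\sum_\xi|f_\xi|^2\|a_\xi\|_{H^2}^2 .$$

This proves the case $t=0$. For $t=-1$, combine it with $\langle\zeta\rangle^{-1}\le C\langle\xi\rangle^{-1}\langle\zeta-\xi\rangle$.

For $t=s$, use $\langle\zeta\rangle^s\le C\langle\xi\rangle^s+C\langle\zeta-\xi\rangle^s$. The first part is estimated as above, and the second is at most $C\sum|f_\xi|\|a_\xi\|_{H^s}$. Interpolation gives the remaining values of $t$.

To estimate $\Sigma$ in $L^2$, fix all indices except $\xi_l$, apply the case $t=0$, and sum absolutely over the other indices. To estimate it in $H^s$, split the sum into $j$ parts according to which index is the longest. In each part apply the case $t=s$ to that index, using $\langle\xi_1+\dots+\xi_j\rangle\le j\max\langle\xi_i\rangle$. ∎

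Using $E$, we may apply Lemma 1 to amplitudes defined on $B$. It remains true if finitely many extra indices are given the frequency $0$.

**Lemma 2.** *For $p\in\mathbb C^2$ and $\Theta\in H^{s+1}(B)$ there is a constant $c$ such that*

$$\|e^{-p\cdot x}(\Theta-c)\|_s\le C\|e^{-p\cdot x}\nabla\Theta\|_s ,$$

*where $C$ does not depend on $p$.*

*Proof.* For $|p|\le1$ this follows from the Poincaré inequality. Otherwise we may assume $|p_1|\ge|p_2|$, so that $|p_1|\ge1/2$. Put $w=e^{-p\cdot x}(\Theta-c)$ and $\gamma=e^{-p\cdot x}\nabla\Theta$. Then $\nabla w+pw=\gamma$, and hence

$$\nabla(e^{p\cdot x}\partial_1^sw)=e^{p\cdot x}\partial_1^s\gamma .$$

By varying $c$ we can add any constant to $e^{p\cdot x}\partial_1^sw$.

On a convex domain, the $L^2$ Poincaré inequality holds with constant $\operatorname{diam}/\pi$ for every log-concave weight [11]. Applying it with the weight $e^{-2\operatorname{Re}p\cdot x}$, we choose $c$ so that $\|\partial_1^sw\|_0\le C\|\gamma\|_s$. The identities

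$$\partial_1^jw=\frac{\partial_1^j\gamma_1-\partial_1^{j+1}w}{p_1},\qquad \partial_2w=\frac{p_2}{p_1}(\partial_1w-\gamma_1)+\gamma_2$$

now bound all the other derivatives of order at most $s$. ∎

**c).** The solutions (8) treat the high frequencies. For the remaining ones we use Bukhgeim's solutions with a quadratic phase [12]; estimates of the type (11) below also appear in [13].

**Lemma 3.** *For real $V\in H^s(B)$, the Jacobians of real solutions span a dense subspace of the real space $H^s(B)$.*

*Proof.* Let a continuous functional $g$ annihilate these Jacobians. By bilinearity it also annihilates those of complex solutions. We regard $g$ as a distribution in $H^{-s}$ supported in $\bar B$. By (9),

$$\langle g,e^{i\xi\cdot x}\rangle=-\langle g,e^{i\xi\cdot x}(\rho_\xi+\rho_\xi')\rangle,\qquad|\xi|\ge K_0 .$$

The dual form of Lemma 1 shows that $g\in H^{-t}$ implies $g\in H^{1-t}$ for $0\le t\le s$. Thus $g\in H^1$. Applying it once more, with $t=-1$ to $|\xi|\rho_\xi$ and with $t=0$ to $|\xi|^2\rho'_\xi$, gives $g\in H^2$.

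For any two solutions,

$$\partial\bar\partial(uv)=\partial u\,\bar\partial v+\bar\partial u\,\partial v+\tfrac12Vuv .$$

Since $\int g\{u,v\}=0$, integration by parts gives

$$2\int g\,\partial u\,\bar\partial v=\int\bigl(\partial\bar\partial g-\tfrac12Vg\bigr)uv. \tag{10}$$

Fix $z_0\in B$. For real $\lambda$, put $\Phi=(z-z_0)^2$ and $e_\lambda=e^{\lambda(\Phi-\bar\Phi)}$. Let $\chi\in C_c^\infty(|x|<2)$ equal $1$ near $\bar B$, and let $\partial^{-1},\bar\partial^{-1}$ be the Cauchy transforms. With all norms taken on $|x|<2$, we claim that for $|\lambda|\ge 2$

$$\|\partial^{-1}(e_\lambda\chi F)\|_{L^4}+\Bigl|\int e_\lambda\chi F\Bigr|\le C|\lambda|^{-3/4}\|F\|_{W^{1,4}}. \tag{11}$$

Let $\chi_0$ be a smooth cutoff at scale $|\lambda|^{-1/2}$, equal to $1$ for $|z-z_0|\le|\lambda|^{-1/2}$. Then $e_\lambda\chi F=\partial(e_\lambda F_1)+e_\lambda F_2$, where

$$F_1=\frac{(1-\chi_0)\chi F}{2\lambda(z-z_0)},\qquad F_2=\chi_0\chi F-\partial F_1 .$$

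Integration in polar coordinates, together with $W^{1,4}\subset L^\infty$, gives

$$\|F_1\|_{L^4}+\|F_2\|_{L^{4/3}}\le C|\lambda|^{-3/4}\|F\|_{W^{1,4}}.$$

Since $\partial^{-1}:L^{4/3}\to L^4$ is bounded, (11) follows.

The operator $\bar\partial^{-1}:L^4\to W^{1,4}$ is also bounded. So for large $|\lambda|$ the system

$$\sigma_\lambda=\partial^{-1}(e_\lambda\chi\mu_\lambda),\qquad \mu_\lambda=1+\tfrac14\bar\partial^{-1}\bigl(\bar e_\lambda(EV)\sigma_\lambda\bigr)$$

can be solved by contraction, and

$$\|\sigma_\lambda\|_{L^4}+\|\mu_\lambda-1\|_{W^{1,4}}=O(|\lambda|^{-3/4}).$$

Near $\bar B$, the function $\phi_\lambda=e^{\lambda\bar\Phi}\sigma_\lambda$ satisfies $\partial\phi_\lambda=e^{\lambda\Phi}\mu_\lambda$ and $\Delta\phi_\lambda=(EV)\phi_\lambda$. By interior regularity it belongs to $\mathcal H(V)$.

Insert $u=\phi_\lambda$ and $v=\overline{\phi_{-\lambda}}$ in (10). Since $|uv|=|\sigma_\lambda\sigma_{-\lambda}|$, the right side is $O(\lambda^{-3/2})$. The left side equals $2\int ge_\lambda\mu_\lambda\bar\mu_{-\lambda}$. Since $g\in H^2\subset W^{1,4}$, by (11) this is $2\int ge_\lambda+O(\lambda^{-3/2})$. Hence $\lambda\int ge_\lambda\to0$.

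On the other hand, $\hat g\in L^1$, and the Fourier transform of $e^{4i\lambda x_1x_2}$ is $\frac{\pi}{2\lambda}e^{-i\zeta_1\zeta_2/4\lambda}$. Therefore $\lambda\int ge_\lambda\to\frac\pi2g(z_0)$. Thus $g=0$. ∎

## 4. Approximation by dressing

We superpose dressings by the pairs $u_\xi,v_\xi$. This is a discrete analogue of the $\bar\partial$-dressing of Zakharov and Manakov [14].

**a). The linearized problem.** Fix a real $V\in H^s(B)$, and choose $K_0$ for the ball $\|U-V\|_s\le1$. Consider sequences with $|f|_s<\infty$ and $f_{-\xi}=\bar f_\xi$. The map $f\mapsto\sum f_\xi e^{i\xi\cdot x}$ takes them onto the real space $H^s(B)$.

By (9) and Lemma 1, the map

$$f\mapsto-2i\sum_{|\xi|\ge K_0}f_\xi\{u_\xi,v_\xi\}$$

for the potential $V$ differs from this one by a compact operator. Its range is therefore closed and of finite codimension. By Lemma 3, finitely many Jacobians $\{u_j,v_j\}$, $j=1,\dots,\ell$, of real solutions span a complement.

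For $U$ near $V$, replace $u_j$ by $(I-\mathcal G(U-V))^{-1}u_j$, and similarly $v_j$. Here $\mathcal G$ is a real right inverse of $\Delta-V$. The new functions are solutions for $U$ and depend continuously on $U$.

Let $\nu$ run over the lattice points $|\xi|\ge K_0$ and the indices $j\le\ell$. Put $\xi_\nu=\xi$ and $c_\nu=i/2$ in the first case, and $\xi_\nu=0$ and $c_\nu=-1/4$ in the second. We always take $f_{-\xi}=\bar f_\xi$ and $f_j\in\mathbb R$. Define

$$A(f)=\sum_\nu c_\nu f_\nu\,u_\nu\wedge v_\nu,\qquad \mathcal L_Uf=-4\sum_\nu c_\nu f_\nu\{u_\nu,v_\nu\}.$$

For finitely supported $f$, the tensor $A(f)$ is real. The operator $\mathcal L_V$ is onto. By the continuous dependence in (8) and Lemma 1, $\mathcal L_U\to\mathcal L_V$ in operator norm as $U\to V$. Hence, for $U$ near $V$, the operators $\mathcal L_U$ have uniformly bounded right inverses $R_U$.

**b). The nonlinear problem.** List all the $u_\nu,v_\nu$ as seeds $\omega_a$. By (8),

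$$\omega_a=e^{p_a\cdot x}m_a,\qquad\partial_i\omega_a=e^{p_a\cdot x}m^i_a,\qquad\|m_a\|_s+\|m_a^i\|_s\le C .$$

The vectors $p_a$ of the pair $u_\nu,v_\nu$ add up to $i\xi_\nu$, and $p_a=0$ for the extra seeds. By Lemma 2 we can choose primitives

$$\Theta_{ab}=e^{(p_a+p_b)\cdot x}w_{ab},\qquad\|w_{ab}\|_s\le C .$$

Averaging over transposition and conjugation preserves this bound. So we may assume that $\Theta$ is skew-symmetric and compatible with conjugation. All constants are uniform in $a$, $b$, and $U$ near $V$.

First let $f$ be finitely supported, and put $\mathcal E=\operatorname{diag}(e^{p_a\cdot x})$. The nonzero entries of $\hat A=\mathcal EA(f)\mathcal E$ are $\pm c_\nu f_\nu e^{i\xi_\nu\cdot x}$. Thus the growing exponentials have cancelled.

If $|f|_s\le\delta$ with $\delta$ small, then at each point $\hat Aw$ has norm at most $1/2$ on $\ell^1$. Hence $I-A\Theta=\mathcal E^{-1}(I-\hat Aw)\mathcal E$ is invertible, and

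$$\hat M=\mathcal EM\mathcal E=\sum_{j\ge0}(\hat Aw)^j\hat A .$$

By (4) and (7), the dressed potential is

$$F_U(f)=U-4(m^1)^T\hat Mm^2+2\sum_{i=1}^2\bigl(m^T\hat Mm^i\bigr)^2=U+\mathcal L_Uf+\mathcal N_U(f). \tag{12}$$

The part of degree $j$ in $f$ is a sum of the type $\Sigma$ in Lemma 1, with amplitudes of $H^s$-norm at most $C^j$. After decreasing $\delta$, the series therefore converges for all $|f|_s\le\delta$, finitely supported or not. On this ball, for $t=0,s$,

$$\|\mathcal L_Uf\|_t\le C|f|_t,\qquad\|\mathcal N_U(f)-\mathcal N_U(f')\|_t\le C(|f|_s+|f'|_s)\,|f-f'|_t . \tag{13}$$

The entries of $\hat M$ are uniformly bounded in $H^s$ for the same reason.

**Proposition.** *For every real $V\in H^s(B)$ there is $\varepsilon>0$ with the following property. If $U,W$ are real and within $\varepsilon$ of $V$ in $H^s(B)$, then $W=F_U(f)$ for some $|f|_s\le\delta$. If $f^K$ is obtained from $f$ by discarding the terms with $|\xi_\nu|>K$, then*

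$$\|W-F_U(f^K)\|_t=o(K^{t-s}),\qquad0\le t\le s. \tag{14}$$

*Proof.* Put $f=R_Uh$. The equation becomes $h=W-U-\mathcal N_U(R_Uh)$. By (13), for small $\varepsilon$ the right side is a contraction of the ball $\|h\|_s\le4\varepsilon$ into itself. For $t=0,s$, estimate (14) follows from (13) and $|f-f^K|_t=o(K^{t-s})$. Interpolation gives the other values of $t$. ∎

**c). Large potentials.** Let $\mathcal O$ be the set of real finite dressings $(V_0)_A$ such that $A$ can be joined to $0$ by a path of matrices regular on $\bar B$, with fixed seeds.

If $U\in\mathcal O$, then $F_U(f^K)\in\mathcal O$. Indeed, all solutions for $U$ are dressed solutions for $V_0$, so (6) applies. The dressings corresponding to $tf^K$, $0\le t\le1$, extend the path.

Let $V$ belong to the closure of $\mathcal O$, and choose $U\in\mathcal O$ within $\varepsilon$ of $V$. By the Proposition, the whole $\varepsilon$-ball about $V$ belongs to the closure. The closure is thus open, closed and nonempty, so

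$$\mathcal O\ \text{ is dense in the real space }H^s(B). \tag{15}$$

**d). Proof of Theorem 1.** Extend $V$ to $B$. The union of the spaces $\mathcal H_n$ is dense in the real solutions for $V_0$, since trigonometric polynomials are dense in $H^{s+3/2}(\partial B)$. By (15), there is therefore a dressing $U=(V_0)_{A_0}$ within $\varepsilon$ of $V$, regular on $\bar B$, with seeds in some $\mathcal H_{n_0}$.

Apply the Proposition with $W=V$. The approximation $F_U(f^K)$ uses $O(K^2)$ seeds. We shall replace them by seeds from a space of dimension $O(K)$, at the cost of an exponentially small error on $D$.

For $\psi\in\mathcal H(V_0)$, let $\psi_n$ be the solution obtained by truncating the Fourier series of $\psi|_{\partial B}$ at degree $n$. Write $\psi-\psi_n=h+h'$, where $h$ is harmonic with the same boundary values. Then

$$(\Delta-V_0)h'=V_0h,\qquad h'|_{\partial B}=0.$$

On a smaller disc containing $\bar D$ and $\operatorname{supp}V_0$, the function $h$ is exponentially small in $n$, with all derivatives. Hence, for some $\kappa<1$,

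$$\|\psi-\psi_n\|_{H^{s+2}(D)}\le C\kappa^n\|\psi\|_{s+2}.$$

The map $T_{A_0}$ is an isomorphism, commutes with restriction to $D$, and is bounded in $H^{s+2}(D)$. So the same estimate holds for the approximation of $\mathcal H(U)$ by the complex span of $T_{A_0}\mathcal H_n$. This approximation commutes with conjugation.

By (7), $F_U(f^K)=U_{A'}$, where $A'=\hat M(0)$ has bounded entries. The seeds are $O(e^{CK})$ in $H^{s+2}(B)$. The matrices

$$M=\mathcal E^{-1}\hat M\mathcal E^{-1},\qquad (I-A'\Omega)^{-1}=I+M\Omega$$

have size $O(K^2)$, and their entries are $O(e^{CK})$ in $H^s(B)$.

Keep $A'$ and replace each seed by its approximation. The seeds and $\Omega$ then change by $O(\kappa^ne^{CK})$ in $H^{s+2}(D)$. Take $K=[n/C_1]$, with $C_1$ large. For large $n$, a Neumann series in matrices over $H^s(D)$ shows that $A'$ remains regular on $\bar D$. By (4), the potential changes by $O(e^{-K})$ in $H^s(D)$.

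The new potential $V_n$ is a real dressing of $U$ with seeds in $T_{A_0}\mathcal H_n$. By (6), $V_n\in\mathcal M_n$ for large $n$. Estimate (14) completes the proof. ∎

**e). Proof of Theorem 2.** We use Warren's counting argument [15], in the form that includes zero signs [16]: $N\ge p$ real polynomials of degree at most $d$ in $p$ variables take at most $(CdN/p)^p$ sign patterns.

Fix a real $W\in H^s(D)$ and $r>0$. Take $\varphi\in C_c^\infty((-1,1)^2)$ equal to $1$ on $Q=[-\frac12,\frac12]^2$. Place $N\asymp h^{-2}$ disjoint squares $x^{(i)}+(-h,h)^2$ in $D$. For a small constant $c>0$, all the functions

$$W_\sigma=W+crh^s\sum_i\sigma_i\,\varphi\bigl((x-x^{(i)})/h\bigr),\qquad\sigma\in\{\pm1\}^N,$$

lie within $r$ of $W$ in $H^s(D)$.

Suppose that each $W_\sigma$ is within $\eta rh^s$ of some $V_\sigma\in\mathcal M_n$ in $L^2(D)$. For $y\in Q$, count the indices $i$ for which the sign of $(V_\sigma-W)(x^{(i)}+hy)$ differs from $\sigma_i$. If $\eta$ is a small enough constant, Chebyshev's inequality bounds the mean of this count over $y$ by $N/20$. Hence there is one $y$ for which the count is at most $N/10$ for at least half of the vectors $\sigma$.

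At a fixed point, (4) shows that $\det(I-A\Omega)^2\bigl((V_0)_A-W\bigr)$ is a polynomial of degree at most $d=4n+2$ in the $p=n(2n+1)$ independent entries of $A$. Therefore

$$2^{N-1}\le(CdN/p)^p\sum_{j\le N/10}\binom Nj\le(CdN/p)^p\,2^{0.47N}.$$

This is false when $N\asymp\Lambda n^2\ln n$ with a large constant $\Lambda$.

Thus, for every $n\ge2$, every ball of radius $r$ in $H^s(D)$ contains a function whose $L^2$-distance from $\mathcal M_n$ is at least $c'r\,n^{-s}(\ln n)^{-s/2}$. For $\gamma>s/2$, the closed sets

$$\{V:\operatorname{dist}_{L^2}(V,\mathcal M_n)\le Cn^{-s}(\ln n)^{-\gamma}\text{ for all }n\ge2\}$$

consequently have empty interior. Taking the union over integer $C$ and rational $\gamma>s/2$ proves the theorem. ∎

## 5. Regular rational potentials

Now let $V_0=0$. The dressings constructed so far may be singular outside $B$. We remove these singularities by adding high powers of $z$ to the seeds.

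**a).** Write $f\in S^d$ if every derivative of $f$ of order $j\ge0$ is $O(|z|^{d-j})$ at infinity. Call a real tensor $A$ with harmonic polynomial seeds *good* if it is regular on the whole plane and the potential $U=(V_0)_A$ and the solutions $h_N=T_Az^N$ satisfy:

1. $U\in S^{-3}$, and $h_N-c_Nz^N\in S^{N-1}$ for all $N\ge0$, with some constants $c_N$.
2. $|h_N-z^N|\le C|z|^N/N$ and $|\nabla(h_N-z^N)|\le C|z|^{N-1}$ for all $z$ and all $N\ge1$, with $C$ depending only on $A$.

The tensor $0$ is good. Condition 2 implies $c_N\to1$.

**Lemma 4.** *Let $A$ be good, let $P$ be a complex harmonic polynomial, and suppose that $u=T_AP$ satisfies*

$$\sup_B|u|+2\sup_B|\nabla u|<\tfrac14. \tag{16}$$

*Then there is $r_1>1$ such that, for all large $L$, the tensor $A+\operatorname{Re}P'\wedge\operatorname{Im}P'$ with $P'=P+(z/r_1)^L$ is good.*

*Proof.* Put

$$\mu(r)=\sup_{|z|\le r}|u|+(1+r)\sup_{|z|\le r}|\nabla u| .$$

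By condition 1, this function grows at most polynomially. Choose $1<r_1<r_2$ with $\mu(r_2)\le1/4$. Set

$$h=r_1^{-L}h_L,\qquad u'=u+h,\qquad H=(r/r_1)^L .$$

In polar coordinates, (2) gives

$$\Omega(\psi,\varphi)=\int_0^r(\psi\,\partial_\theta\varphi-\varphi\,\partial_\theta\psi)\,\frac{dr}r. \tag{17}$$

The new step multiplies the determinant by $\tau^2$, where

$$\tau=1+\int_0^r\operatorname{Im}(\bar u'\partial_\theta u')\,\frac{dr}r.$$

For large $L$, condition 2 gives $|h|\le2H$, $|\partial_\theta h|\le2LH$ and $\operatorname{Im}(\bar h\partial_\theta h)\ge\frac23LH^2$. Hence

$$\tau\ge1+\tfrac13H^2-2H\mu-\mu^2\ge1+\tfrac16H^2-7\mu^2 .$$

For $r\le r_2$ we have $7\mu^2<1/2$. For $r\ge r_2$ and large $L$ we have $7\mu^2\le H^2/12$. Thus $\tau\ge(1+H^2)/12$ everywhere, and the new tensor is regular on the plane.

Fix such an $L$, with $L>\deg P+1$ and $c_L\ne0$. The seeds of the new step are $\omega=(\operatorname{Re}u',\operatorname{Im}u')^T$, and

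$$\omega=O(\langle z\rangle^L),\qquad\nabla\omega=O(\langle z\rangle^{L-1}),\qquad M=O(\langle z\rangle^{-2L}).$$

*Condition 1.* We have $u'-cz^L\in S^{L-1}$ with $c\neq0$. Therefore $\tau-\frac12|c|^2|z|^{2L}\in S^{2L-1}$, which gives $\Delta\ln\tau\in S^{-3}$. Modulo $S^{N+L-1}$,

$$\Omega(u',h_N)=icc_N\frac{N-L}{N+L}z^{N+L},\qquad\Omega(\bar u',h_N)=i\bar cc_N\bar z^Lz^N .$$

The new solution is

$$\tilde h_N=h_N+\frac{\bar u'\,\Omega(u',h_N)-u'\,\Omega(\bar u',h_N)}{2i\tau}.$$

It satisfies condition 1 with the constant $c_N(N-L)/(N+L)$.

*Condition 2.* In (17) use $\partial_\theta h_N=iNz^N+O(|z|^N)$ and integrate the leading term by parts. Uniformly in $z$ and $N\ge1$, this gives

$$Y_{h_N}=iz^N\omega+O\bigl(\langle z\rangle^L|z|^N/N\bigr).$$

Since $\omega^TM\omega=0$, we obtain $\tilde h_N-h_N=\omega^TMY_{h_N}=O(|z|^N/N)$. Finally, (5) gives

$$\nabla(\tilde h_N-h_N)=\nabla\omega^TMY_{h_N}-\tilde h_Nb^\perp=O(|z|^N/\langle z\rangle).$$

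This proves condition 2. ∎

**b). Proof of Theorem 3.** The disc $B$ and the integer $s$ are arbitrary, so by (15) it is enough to approximate each $(V_0)_A\in\mathcal O$ in $H^s(B)$ by dressings with good tensors.

For fixed seeds $\omega_a$, the matrices regular on $\bar B$ form an open set. Replace the path from $0$ to $A$ by a polygonal path $0=A_0,A_1,\dots,A_m=A$ whose steps are $\pm\varepsilon_l\,\omega_a\wedge\omega_b$. We can make all the $\varepsilon_l>0$ arbitrarily small while staying in a fixed compact subset of that open set. Then

$$A_l-A_{l-1}=\operatorname{Re}P_l\wedge\operatorname{Im}P_l,\qquad P_l=\sqrt{\varepsilon_l}\,(\omega_a\pm i\omega_b).$$

By compactness, every $T_{A_{l-1}}P_l$ satisfies (16) when the steps are small enough.

We claim that for each $l$ there are good tensors $\sum_{j\le l}\operatorname{Re}P'_j\wedge\operatorname{Im}P_j'$ with all $P_j'$ arbitrarily close to $P_j$ in $H^{s+2}(B)$. For the induction step, choose the earlier $P_j'$ close to $P_j$, and choose a harmonic polynomial $P$ close to $P_l$. The strict inequality (16) persists, so Lemma 4 applies. The added term $(z/r_1)^L$ tends to zero in $H^{s+2}(B)$ as $L\to\infty$. This proves the claim.

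For $l=m$, the corresponding potentials converge to $(V_0)_A$ in $H^s(B)$ by (4). For a good tensor, $\det(I-A\Omega)$ is a polynomial that has no zeros and equals $1$ at the origin. It is therefore positive, and the potential is $O(|x|^{-3})$ by condition 1. ∎

Two questions remain. Theorem 2 concerns the fixed seeds $\mathcal H_n$, and it does not exclude a smaller number of transformations with freely chosen seeds. The proof of Theorem 3 gives no rate, and it would be interesting to know whether the rate of Theorem 1 can be kept together with regularity on the whole plane.

## References

1. E. Sh. Gutshabash, *Two approaches for Helmholtz equation: generalized Darboux transformation and the method of $\bar\partial$-problem*, arXiv preprint (2004).
2. V. B. Matveev, M. A. Salle, *Darboux Transformations and Solitons*, Springer, 1991.
3. C. Athorne, J. J. C. Nimmo, *On the Moutard transformation for integrable partial differential equations*, Inverse Problems **7** (1991), 809–826.
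4. C. R. Gilson, C. Shu, *Quasi-Pfaffian solutions to integrable systems via Sylvester–Moutard transformations*, arXiv:2607.15013.
5. I. A. Taimanov, S. P. Tsarev, *Two-dimensional rational solitons and their blow-up via the Moutard transformation*, Theor. Math. Phys. **157** (2008); arXiv:0801.3225.
6. A. G. Kudryavtsev, *Exactly solvable two-dimensional stationary Schrödinger operators obtained by the nonlocal Darboux transformation*, arXiv:1211.5685.
7. E. I. Ganzha, *On completeness of the Moutard transformations*, arXiv:solv-int/9606001; see also Siberian Math. J. **41** (2000), 442–452.
8. E. I. Ganzha, S. P. Tsarev, *An algebraic formula for superposition and the completeness of the Bäcklund transformations of (2+1)-dimensional integrable systems*, Russian Math. Surveys **51** (1996), 1200–1202.
9. I. M. Krichever, *Spectral theory of two-dimensional periodic operators and its applications*, Russian Math. Surveys **44**:2 (1989), 145–225.
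10. P. Hähner, *A periodic Faddeev-type solution operator*, J. Differential Equations **128** (1996), 300–308.
11. V. Ferone, C. Nitsch, C. Trombetti, *A remark on optimal weighted Poincaré inequalities for convex domains*, arXiv:1207.0680, Theorem 1.1.
12. A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. **16** (2008), 19–33.
13. C. Guillarmou, L. Tzou, *Identification of a connection from Cauchy data on a Riemann surface with boundary*, Geom. Funct. Anal. **21** (2011), 393–418.
14. V. E. Zakharov, S. V. Manakov, *Construction of higher-dimensional nonlinear integrable systems and of their solutions*, Funct. Anal. Appl. **19** (1985), 89–101.
15. H. E. Warren, *Lower bounds for approximation by nonlinear manifolds*, Trans. Amer. Math. Soc. **133** (1968), 167–178.
16. R. Pollack, M.-F. Roy, *On the number of cells defined by a set of polynomials*, C. R. Acad. Sci. Paris **316** (1993), 573–577.
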